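\documentclass[11pt]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_H}
\newcommand{\dimP}{\dim_P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Products of exact approximation sets]{A short proof of the product theorem for\\ exact approximation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Hussain, Li and Schleischitz recently showed that a Cartesian product of $m$ exact approximation sets on the line has Hausdorff dimension $m-1$ plus the least dimension of a factor, and packing dimension $m$. We give a short proof. Each factor contains a Cantor set defined by a rule on partial quotients, we take a product measure on these sets, and a single one-dimensional inequality controls it at every scale. The proof uses only textbook facts about continued fractions and dimension, and it does not need the convergence hypothesis of the original theorem.
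\end{abstract}

\maketitle

\section{Exact approximation and Cartesian products}

\subsection{Introduction and the main result}
For a non-increasing function $\psi:\N\to(0,\infty)$, put
\[
W(\psi)=\left\{x\in[0,1):\left|x-\frac pq\right|<\psi(q)\text{ for infinitely many }(p,q)\in\Z\times\N\right\}
\]
and
\[
E(\psi)=W(\psi)\setminus\bigcup_{0<c<1}W(c\psi).
\]
The points of $E(\psi)$ are said to have exact approximation order $\psi$. Such points were first constructed by Jarn\'ik \cite{Jarnik1931}. After the work of Bugeaud \cite{Bugeaud2003,Bugeaud2008}, Bugeaud and Moreira \cite{BM} proved that $\dimH E(\psi)=2/\lambda(\psi)$ whenever $\psi(q)=o(q^{-2})$, where
\[
\lambda(\psi)=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}\in[2,\infty]
\]
and $2/\infty=0$. For extensions to metric spaces, vectors and matrices, see \cite{BGN}, \cite{BdS} and \cite{HLW} respectively.

Products of Diophantine sets are often much larger than Marstrand's inequality $\dimH(A\times B)\ge\dimH A+\dimH B$ \cite{Marstrand} predicts. The basic example comes from Erd\H os's decomposition of an arbitrary real number into a sum of two Liouville numbers \cite{Erdos}. Schleischitz \cite{Schleischitz} investigated the phenomenon for sets with a prescribed order of approximation, and Wang and Wu \cite{WW} found the dimension of products of the sets $W(\psi)$. For the sets $E(\psi)$ the answer is the following theorem. It is due to Guo, Hussain, Li and Schleischitz \cite[Theorem~1.1]{GHLS}, who also assume that $\sum_q q\psi_i(q)<\infty$ for every $i$.

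\begin{theorem}\label{thm:main}
Suppose that $\psi_1,\dots,\psi_m:\N\to(0,\infty)$ are non-increasing and that $\psi_i(q)=o(q^{-2})$ for each $i$. Write $\lambda_i=\lambda(\psi_i)$. Then
\begin{equation}\label{eq:H}
\dimH\bigl(E(\psi_1)\times\cdots\times E(\psi_m)\bigr)
=m-1+\min_{1\le i\le m}\frac2{\lambda_i}
=m-1+\min_{1\le i\le m}\dimH E(\psi_i)
\end{equation}
and
\begin{equation}\label{eq:P}
\dimP\bigl(E(\psi_1)\times\cdots\times E(\psi_m)\bigr)=m.
\end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof. The argument in \cite{GHLS} rests on a distribution lemma for rationals and on a counting lemma, refining \cite{BGN}, which discards the rationals that lie too close to others. A Cantor set is then built in $\R^m$ by repeatedly selecting, shrinking, lifting and cutting, and the mass of a ball is estimated in three ranges of radii. More recently, Hussain, Schleischitz and Ward \cite{HSW} treated products of the larger sets of $\psi$-badly approximable points, for power functions $\psi$ and factors of any dimension. They too build a Cantor set in the product space, combining the constructions of \cite{KLWZ} and \cite{WW}.

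The proof below counts no rationals, and its whole construction takes place on the line. It uses none of the results quoted above. In particular, the formula of Bugeaud and Moreira comes out as the case $m=1$. Since it relies on continued fractions, it does not cover the higher-dimensional factors of \cite{HSW}.

\subsection{On the conditions}
The hypothesis $\psi_i(q)=o(q^{-2})$ cannot simply be deleted, since $E(\psi)$ is empty for $\psi(q)=q^{-2}$ by Hurwitz's theorem. Necessary conditions are discussed in \cite[Section~1.2]{GHLS}.

The convergence hypothesis plays no role here, so functions such as $q^{-2}/\log(q+1)$ are allowed. This gain in generality is modest. Divergence of $\sum_q q\psi_i(q)$ forces $\lambda_i=2$, and such a factor could also be split off by using \cite{BM} and Marstrand's inequality.

\subsection{Outline of the proof}
We fix a large integer $M$ and a sparse sequence of \emph{windows} $[Q_k,MQ_k)$, which are assigned to the $m$ coordinates in turn. In the $i$-th coordinate the partial quotient $a_{n+1}$ must be less than $M$, unless the denominator $q_n$ lies in one of that coordinate's windows. In that case $a_{n+1}$ must be slightly larger than $1/(q_n^2\psi_i(q_n))$. Exactness then follows from Legendre's theorem. The natural measure on the resulting set is nearly one-dimensional, except in a range of scales attached to each of its own windows. At any given scale, therefore, at most one of the $m$ measures is deficient, and their product has the required dimension.

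The ingredients have a long history. Prescribing the order of approximation through occasional large partial quotients goes back to Jarn\'ik \cite{Jarnik1931} and underlies the one-dimensional theory in \cite{Bugeaud2003,BM}. That bounded partial quotients cost little dimension is also due to Jarn\'ik \cite{Jarnik1928}. Letting the factors be thin at alternating scales is the idea behind \cite{Erdos} and the standard examples in \cite[Chapter~7]{Falconer}, and the coordinates take turns in \cite{WW,GHLS,HSW} as well. The simplification comes from making the rule depend only on $q_n$, so that the coordinates share nothing but the sequence $(Q_k)$, and from the estimate in Lemma~\ref{lem:mass}, which holds at all scales.

Throughout, $|I|$ is the Lebesgue measure of $I\subset\R$, cubes have sides parallel to the axes, and all congruences are modulo $m$.

\section{Auxiliary lemmas}

\subsection{Continued fractions}
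Let $x=[0;a_1,a_2,\dots]$ be an irrational number in $(0,1)$ with convergents $p_n/q_n$, so that $q_{-1}=0$, $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. We use the following classical facts; see \cite{Khinchin}. For $n\ge0$,
\begin{equation}\label{eq:growth}
a_{n+1}q_n\le q_{n+1}\le(a_{n+1}+1)q_n,\qquad q_n^2\ge2^{n-1},
\end{equation}
and
\begin{equation}\label{eq:error}
\frac1{(a_{n+1}+2)q_n^2}<\left|x-\frac{p_n}{q_n}\right|<\frac1{a_{n+1}q_n^2}.
\end{equation}
By Legendre's theorem, a reduced fraction $p/q$ with $|x-p/q|<1/(2q^2)$ is a convergent of $x$.

The \emph{cylinder} $I_n(x)$ of order $n$ consists of the irrationals in $(0,1)$ whose first $n$ partial quotients agree with those of $x$. It is the set of irrationals in an interval, and
\begin{equation}\label{eq:length}
|I_n(x)|=\frac1{q_n(q_n+q_{n-1})}\le q_n^{-2}.
\end{equation}
Any two cylinders are nested or disjoint.

\begin{lemma}\label{lem:prop}
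Let $I$ be a cylinder of order $n$, let $M\ge2$ and $k\ge1$ be integers, and let $A\ge k$ be real.
\begin{enumerate}
\item[(i)] The points of $I$ with $a_{n+1}<M$ have measure at least $\frac{M-1}{M+1}|I|$.
\item[(ii)] The points of $I$ with $A\le a_{n+1}\le(1+1/k)A$ have measure at least $|I|/(24kA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=q_{n-1}/q_n\in[0,1]$. By \eqref{eq:length}, the proportion of $I$ on which $a_{n+1}=a$ is
\[
\frac{1+\theta}{(a+\theta)(a+1+\theta)}.
\]
The sum over $1\le a<M$ telescopes to $(M-1)/(M+\theta)$, which gives (i). In (ii) there are at least $\lfloor A/k\rfloor\ge A/(2k)$ values of $a$. Each is at most $2A$, and so contributes at least $1/((2A+1)(2A+2))\ge1/(12A^2)$.
\end{proof}

\subsection{Measures and dimension}

\begin{lemma}\label{lem:mdp}
Let $\mu$ be a Borel probability measure carried by a compact set $K\subset\R^m$, and let $b>0$ and $t\in\R$. Consider the condition that $\mu(C)\le br^t$ for every cube $C$ of side $r$.
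\begin{enumerate}
\item[(i)] If it holds for all small $r>0$, then $\dimH K\ge t$.
\item[(ii)] If it holds for a sequence of values of $r$ tending to $0$, then $\dimP K\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the mass distribution principle \cite[Chapter~4]{Falconer}. For (ii), recall that $\dimP K$ is the infimum of $\sup_j\overline{\dim}_BF_j$ over countable covers of $K$ by bounded sets $F_j$ \cite[Chapter~3]{Falconer}. In any such cover, some $F_j$ has outer measure $\delta>0$. For the given values of $r$, at least $\delta b^{-1}r^{-t}$ cubes of side $r$ are needed to cover it. Hence $\overline{\dim}_BF_j\ge t$.
\end{proof}

\section{Cantor subsets}

Fix $\eps\in(0,1)$ and a number $s$ such that either $s=0$ or $0<s<\min_i2/\lambda_i$. Note that $s<1$. Choose an integer $M\ge2$ with $(M+1)/(M-1)\le2^\eps$. Extend the list $\psi_1,\dots,\psi_m$ periodically, so that $\psi_k=\psi_i$ when $k\equiv i$, and put
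\[
A_k(q)=\frac1{q^2\psi_k(q)}.
\]
Starting from $Q_0=1$, we choose $Q_1,Q_2,\dots$ in $M^{-1}\N$ one after another so that, with
\[
H_k=\frac{24k}{\psi_k(MQ_k)},
\]
the following hold for every $k\ge1$:
\begin{gather}
Q_k\ge MQ_{k-1},\qquad Q_k^\eps\ge H_1\cdots H_{k-1},\label{eq:sparse}\\
A_k(q)\ge kM\quad\text{for all integers }q\ge Q_k,\label{eq:large}\\
H_k^s\le Q_k^2.\label{eq:order}
\end{gather}
This is possible. Conditions \eqref{eq:sparse} and \eqref{eq:large} hold as soon as $Q_k$ is large, because $\psi_k(q)=o(q^{-2})$. Condition \eqref{eq:order} is trivial if $s=0$. If $s>0$, take $\tau$ with $\lambda(\psi_k)<\tau<2/s$. There are arbitrarily large integers $N$ with $\psi_k(N)\ge N^{-\tau}$, and for such $N$ large enough the choice $Q_k=N/M$ gives $H_k^s\le(24k)^sN^{\tau s}\le Q_k^2$.

By \eqref{eq:sparse}, the windows $S_k=[Q_k,MQ_k)$ are disjoint. For $1\le i\le m$, let $K_i$ be the set of irrationals $x\in(0,1)$ such that, for every $n\ge0$,
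\begin{equation}\label{eq:rule}
\begin{cases}
A_k(q_n)\le a_{n+1}\le(1+1/k)A_k(q_n)&\text{if }q_n\in S_k\text{ for some }k\equiv i,\\
a_{n+1}<M&\text{otherwise.}
\end{cases}
\end{equation}
We call $n$ \emph{special} in the first case and \emph{ordinary} in the second. At every step the rule allows a finite set of values of $a_{n+1}$, and this set is non-empty by \eqref{eq:large}. Thus $K_i$ is non-empty and compact.

\begin{lemma}\label{lem:exact}
For each $i$ we have $K_i\subset E(\psi_i)$.
\end{lemma}

\begin{proof}
Let $x\in K_i$. Suppose that all $n\ge n_0$ were ordinary, so that $q_{n+1}\le Mq_n$ for $n\ge n_0$. Take $k\equiv i$ with $Q_k>q_{n_0}$. The first $n$ with $q_n\ge Q_k$ then satisfies $n>n_0$ and $q_n\le Mq_{n-1}<MQ_k$, so it is special, a contradiction. Hence there are infinitely many special $n$. For each of them, \eqref{eq:error} and \eqref{eq:rule} give $|x-p_n/q_n|<\psi_i(q_n)$. So $x\in W(\psi_i)$.

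Now fix $0<c<1$. In both cases of \eqref{eq:rule} we have
\[
(a_{n+1}+2)\,q_n^2\psi_i(q_n)\le1+o(1)\qquad(n\to\infty),
\]
since $q_n^2\psi_i(q_n)\to0$ and since $k\to\infty$ along the special indices. By \eqref{eq:error}, it follows that
\begin{equation}\label{eq:notbetter}
|x-p_n/q_n|>c\psi_i(q_n)\qquad\text{for all large }n.
\end{equation}
Suppose that $|x-p/q|<c\psi_i(q)$ has infinitely many solutions. As $\psi_i$ is non-increasing, a solution remains one when put in lowest terms. As $x$ is irrational and $\psi_i(q)\to0$, we obtain reduced solutions with arbitrarily large $q$. For large $q$ we have $c\psi_i(q)<1/(2q^2)$, so these are convergents by Legendre's theorem. This contradicts \eqref{eq:notbetter}, and therefore $x\notin W(c\psi_i)$.
\end{proof}

\section{Mass distribution}

Give mass $1$ to the cylinder of order $0$. Inductively, divide the mass of each cylinder among those subcylinders of the next order that \eqref{eq:rule} allows, in proportion to their lengths. This defines a Borel probability measure $\mu_i$ on $K_i$.

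For $x\in K_i$, consider the density $\mu_i(I_n(x))/|I_n(x)|$, which equals $1$ for $n=0$. On passing from $n$ to $n+1$, it is divided by the proportion of $I_n(x)$ that the rule allows. By Lemma~\ref{lem:prop}, it therefore grows by a factor of at most
\begin{equation}\label{eq:factor}
\begin{cases}
2^\eps&\text{if $n$ is ordinary,}\\
24kA_k(q_n)\le H_k/Q_k^2&\text{if $n$ is special and }q_n\in S_k.
\end{cases}
\end{equation}
The inequality in the second line uses the monotonicity of $\psi_k$. Note also that $H_k/Q_k^2=24kM^2A_k(MQ_k)\ge1$ for every $k$.

\begin{lemma}\label{lem:mass}
Every interval $J$ of length $r\in(0,1)$ satisfies
\[
\mu_i(J)\le12\,r^{1-\eps}\prod_{\substack{k\equiv i\\ Q_k^2<1/r}}\frac{H_k}{Q_k^2}.
\]
\end{lemma}

\begin{proof}
Denote the product by $\Pi$. For $x\in K_i\cap J$, let $n=n(x)\ge1$ be the least index with $q_n^2\ge1/r$. By \eqref{eq:growth} we have $2^{n-2}\le q_{n-1}^2<1/r$, so the ordinary indices $j<n$ contribute a factor of at most $2^{\eps n}\le4r^{-\eps}$ to the density. If $j<n$ is special and $q_j\in S_k$, then $Q_k^2\le q_j^2<1/r$. Moreover, each $k$ occurs for at most one $j$, because $q_{j+1}\ge a_{j+1}q_j\ge MQ_k$ by \eqref{eq:large}. Thus \eqref{eq:factor} gives
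\[
\mu_i(I_{n(x)}(x))\le4r^{-\eps}\,\Pi\,|I_{n(x)}(x)|.
\]
The cylinders $I_{n(x)}(x)$ cover $K_i\cap J$, and distinct ones are disjoint by the minimality of $n(x)$. Each of them meets $J$ and has length at most $r$ by \eqref{eq:length}, so their total length is at most $3r$. Summing over them proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $E=E(\psi_1)\times\cdots\times E(\psi_m)$. By Lemma~\ref{lem:exact}, the measure $\mu=\mu_1\times\cdots\times\mu_m$ is carried by the compact subset $K_1\times\cdots\times K_m$ of $E$.

\smallskip
\noindent\emph{The lower bound.}
Let $C=J_1\times\cdots\times J_m$ be a cube of side $r<Q_1^{-2}$. Choose $k$ with $Q_{k+1}^{-2}\le r<Q_k^{-2}$, and let $i\equiv k$ be the coordinate that owns the window $S_k$. For $1\le l\le m$, let $P_l$ be the product of the $H_j$ with $1\le j<k$ and $j\equiv l$. By \eqref{eq:sparse},
\begin{equation}\label{eq:past}
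P_1\cdots P_m\le Q_k^\eps\le r^{-\eps}.
\end{equation}
For $l\ne i$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:passive}
\mu_l(J_l)\le12\,r^{1-\eps}P_l.
\end{equation}
In the coordinate $i$ we apply the lemma twice: to $J_i$ itself, and to an interval of length $Q_k^{-2}$ containing $J_i$. The factor $H_k/Q_k^2$ is absent the second time, and $Q_k^{2\eps}\le r^{-\eps}$. Hence
\[
\mu_i(J_i)\le12\,r^{-\eps}P_i\,\frac{\min\{rH_k,1\}}{Q_k^2}
\le12\,r^{-\eps}P_i\,\frac{(rH_k)^s}{Q_k^2}
\le12\,r^{s-\eps}P_i,
\]
where we used $0\le s<1$ and then \eqref{eq:order}. Multiplying these $m$ bounds and using \eqref{eq:past}, we obtain
\[
\mu(C)\le12^m\,r^{m-1+s-(m+1)\eps}.
\]
By Lemma~\ref{lem:mdp}(i), $\dimH E\ge m-1+s-(m+1)\eps$. Since $\eps$ and $s$ were arbitrary in their ranges, $\dimH E\ge m-1+\min_i2/\lambda_i$.

\smallskip
\noindent\emph{The upper bound.}
This is the usual covering argument. Fix $i$ and $t>2/\lambda_i$, and take $\tau$ with $2/t<\tau<\lambda_i$. Then $\psi_i(q)\le q^{-\tau}$ for large $q$, so every point of $E$ lies in infinitely many of the sets
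\[
\bigl\{x\in[0,1]^m:|x_i-p/q|<q^{-\tau}\text{ for some }p\in\Z\bigr\},\qquad q\in\N.
\]
The $q$-th set is covered by $O(q^{1+\tau(m-1)})$ cubes of side $q^{-\tau}$, and
\[
\sum_{q\ge1}q^{1+\tau(m-1)}q^{-\tau(m-1+t)}=\sum_{q\ge1}q^{1-\tau t}<\infty.
\]
Hence $\dimH E\le m-1+t$. This completes the proof of the first equality in \eqref{eq:H}. Its case $m=1$ says that $\dimH E(\psi_i)=2/\lambda_i$, which gives the second equality.

\smallskip
\noindent\emph{The packing dimension.}
Let $C$ be a cube of side exactly $r=Q_k^{-2}$, and define $P_l$ as above. Then \eqref{eq:past} still holds, and Lemma~\ref{lem:mass} gives \eqref{eq:passive} in all $m$ coordinates. Thus $\mu(C)\le12^mr^{m-(m+1)\eps}$, and Lemma~\ref{lem:mdp}(ii) yields $\dimP E\ge m-(m+1)\eps$. Letting $\eps\to0$ proves \eqref{eq:P}, since $E\subset\R^m$. \qed

\end{document}
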